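\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\al}{\alpha}

\begin{document}

\title{Sharp thresholds for the rational canonical form of sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random $n\times n$ matrix over $\fp$ with independent entries, none of which takes any value with probability above $1-\al_n$. We prove that its primary components at finitely many irreducible polynomials of degree at least $d$ have the same limiting law as for a uniform matrix whenever $n\al_n-\frac1d\log n\to\infty$. This condition is sharp, and the result proves a conjecture of Shen. We also treat all irreducible polynomials at once: if $n\al_n-\log n\to\infty$, then all invariant factors but the largest have a universal joint limiting law. In particular, the probability that the matrix is cyclic tends to $(1-p^{-5})\prod_{i\ge3}(1-p^{-i})$.
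\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. A matrix $A\in\M_n(\fp)$ turns $\fp^n$ into an $\fp[t]$-module $\cM(A)$, with $t$ acting as $A$. The rational canonical form of $A$ is described by either of the decompositions
$$
\cM(A)=\bigoplus_{\phi}\cM(A)_\phi\cong\bigoplus_{i=1}^n\fp[t]/(f_i).
$$
Here $\phi$ runs over the monic irreducible polynomials, $\cM(A)_\phi$ is the $\phi$-primary component, and $f_1\mid\cdots\mid f_n$ are the invariant factors. If $\theta$ is a root of $\phi$, then $\cM(A)_\phi$ has $\dim\ker(A-\theta)$ cyclic summands. The matrix is \emph{cyclic} if $f_{n-1}=1$.

The Cohen--Lenstra probability measure on finite $\phi$-primary modules is
$$
\mu_\phi(H)=\frac{1}{|\Aut(H)|}\prod_{i=1}^\infty\left(1-p^{-i\deg\phi}\right).
$$
We call a sequence of random matrices $A(n)\in\M_n(\fp)$ \emph{universal at} distinct monic irreducible polynomials $\phi_1,\ldots,\phi_r$ if $(\cM(A(n))_{\phi_j})_{j\le r}$ converges in distribution to $\mu_{\phi_1}\otimes\cdots\otimes\mu_{\phi_r}$. Uniform matrices are universal at every such collection; see Fulman's survey \cite{Ful02}. Fulman \cite{Ful99} and Wall \cite{Wal99} showed that a uniform matrix is cyclic with limiting probability
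\begin{equation}\label{eq_cyc}
(1-p^{-5})\prod_{i=3}^\infty(1-p^{-i}).
\end{equation}

A random matrix over $\fp$ or $\zp$ is \emph{$\al$-balanced} if its entries are independent and each lies in any given residue class modulo $p$ with probability at most $1-\al$. The entries may have different laws. For fixed $\al$, Wood \cite{Woo19} proved universality of the cokernel. Luh, Meehan and Nguyen \cite{LMN21} studied primary components, and Cheong and Yu \cite{CY23} determined the limiting law of $\cok(P(A))$ over $\zp$ for every monic polynomial $P$.

In the sparse regime, Nguyen and Wood \cite{NW22} obtained universality of the cokernel when $n\al_n/\log n\to\infty$. Lee \cite{Lee25} showed that $\al_n=\frac{c\log n}{n}$ with $c>1$ is enough over $\fp$, and Jung, Lee and Yu \cite{JLY26} extended this to $\zp$. Shen then proved the analogue for rational canonical forms.

\begin{thm}[{\cite[Theorem 1.1]{She26}}]
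Let $c>1$, and let $A(n)\in\M_n(\fp)$ be $\frac{c\log n}{n}$-balanced. Then $A(n)$ is universal at every fixed finite collection of monic irreducible polynomials.
\end{thm}

Universality of polynomial cokernels has since been obtained under the weaker hypothesis $n\al_n-\log n\to\infty$ \cite{Roots26}. All of these results stop at $\frac{\log n}{n}$, where zero columns can appear.

A zero column only produces the eigenvalue $0$. The obstruction for a polynomial $\phi$ of degree $d$ occurs at a lower density. Let $B$ be block diagonal with $\lfloor n/d\rfloor$ copies of the companion matrix of $\phi$, padded with zeros. Let $X$ have independent Bernoulli$(\al_n)$ entries, where $n\al_n=\frac1d\log n+s$ for a fixed $s\in\mathbb R$. The number of blocks whose $d$ columns vanish in $X$ is asymptotically Poisson with mean $e^{-ds}/d$. This number is a lower bound for the number of cyclic summands of $\cM(B+X)_\phi$. Under $\mu_\phi$, the probability of at least $j$ summands is $O(p^{-dj^2})$, which is below the Poisson tail for large $j$. So $B+X$ is not universal at $\phi$.

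Shen \cite{She26} used a degree-$d$ example of this type to show that the coefficient $1/d$ is necessary, and conjectured that it is the true threshold. Our first theorem proves the conjecture, with the best possible additive term.

\begin{thm}\label{thm_local}
Let $d\ge1$, and let $A(n)\in\M_n(\fp)$ be $\al_n$-balanced, where $n\al_n-\frac1d\log n\to\infty$. Then $A(n)$ is universal at every fixed finite collection of monic irreducible polynomials of degree at least $d$.
\end{thm}

The case $d=1$ is covered by \cite{Roots26}. For identically distributed entries, the logarithm is needed only at the polynomial $t$.

\begin{thm}\label{thm_iid}
Let $A(n)\in\M_n(\fp)$ be $\al_n$-balanced with i.i.d.\ entries, whose law may depend on $n$. If $n\al_n\to\infty$, then $A(n)$ is universal at every fixed finite collection of monic irreducible polynomials different from $t$.
\end{thm}

This is sharp as well. With Bernoulli$(\lambda/n)$ entries, the associated digraph has an asymptotically Poisson number of isolated cycles of any given length, and every nonzero element of $\overline{\mathbb F}_p$ is an eigenvalue of some cycle.

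Statements about finitely many polynomials do not determine the probability of being cyclic, because irreducible factors of every degree up to $n/2$ can spoil cyclicity. Our next theorem controls all degrees together. Put
$$
T(A)=\bigoplus_{i=1}^{n-1}\fp[t]/(f_i).
$$
For a primary module $H$, let $H^-$ be $H$ with one largest cyclic summand removed, where $0^-=0$. Let $H_\phi$ be independent modules with laws $\mu_\phi$. Since $\bP(H_\phi^-\neq0)=O(p^{-4\deg\phi})$, the module $T_\infty=\bigoplus_\phi H_\phi^-$ is almost surely finite.

\begin{thm}\label{thm_global}
Let $A(n)\in\M_n(\fp)$ be $\al_n$-balanced, where $n\al_n-\log n\to\infty$. Then $T(A(n))$ converges in distribution to $T_\infty$. In particular, the probability that $A(n)$ is cyclic tends to \eqref{eq_cyc}.
\end{thm}

The example above with $d=1$ shows that the hypothesis cannot be relaxed. Theorem \ref{thm_global} is a counterpart over $\fp[t]$ of the result of Nguyen and Wood \cite{NW22} on integer cokernels at all primes. We know of no earlier version of it for general balanced entries, even with $\al_n$ constant.

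We deduce Theorems \ref{thm_local} and \ref{thm_iid} from a moment computation, which works over $\zp$. For $A\in\M_n(\zp)$, let $\cM(A)$ be $\zp^n$ with $t$ acting as $A$. Below, $\Hom$ and $\Sur$ denote the sets of homomorphisms and surjections of $\zp[t]$-modules.

\begin{thm}\label{thm_mom}
Let $G$ be a finite $\zp[t]$-module and let $A(n)\in\M_n(\zp)$ be $\al_n$-balanced. Assume one of the following:
\begin{enumerate}
\item[(a)] $n\al_n-\frac1d\log n\to\infty$, and every composition factor of $G$ has order at least $p^d$;
\item[(b)] $n\al_n\to\infty$, the entries of $A(n)$ are i.i.d., and $t$ acts invertibly on $G$.
\end{enumerate}
Then $\bE(\#\Sur(\cM(A(n)),G))\to1$.
\end{thm}

We use the following consequence of the work of Sawin and Wood \cite{SW22}, as in \cite{CY23}. Let $R$ be a finite commutative ring, and let $Y_n$ be random finite $R$-modules such that $\bE(\#\Sur(Y_n,G))\to1$ for every finite $R$-module $G$. Then $\bP(Y_n\cong G)$ has a limit that depends only on $R$ and $G$.

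Apply this to $Y_n=\cM(A(n))\otimes R$ with $R=\fp[t]/(\phi_1\cdots\phi_r)^k$ and $k$ large. Uniform matrices satisfy the hypotheses of Theorem \ref{thm_mom}, so the limit is the one for uniform matrices. This gives Theorems \ref{thm_local} and \ref{thm_iid}. The choice $R=\zp[t]/(p^k,P)$ shows in the same way that the Cheong--Yu law for $\cok(P(A(n)))$ holds when $n\al_n-\frac1d\log n\to\infty$, where $d$ is the least degree of an irreducible factor of $P$ modulo $p$.

The paper is organized as follows. Section \ref{Sec2} proves Theorem \ref{thm_mom}. Its starting point is the method of \cite{Lee25}: expand the moment as a sum over pairs $(g,h)$, and use the popular values of $g$ and $h$ to discard every pair except those that lie mostly in $V\times V^\perp$ for a subgroup $V$. In \cite{Lee25} the remaining terms are bounded in absolute value. That cannot succeed below $\frac{\log n}{n}$, because absolute values do not see the action of $t$. We instead sum these terms exactly. They cancel unless $V$ is a submodule, and otherwise they are controlled by eigenvectors of small support. We count such eigenvectors using Edmonds' theorem on disjoint bases of a matroid, and this is where $1/d$ arises.

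Section \ref{Sec3} proves Theorem \ref{thm_global}. We show that, with high probability, every minimal invariant subspace contains a large subspace whose nonzero vectors all have small Fourier coefficients. We then delete one row and one column, as Tao and Vu \cite{TV17} did for repeated real eigenvalues. As in \cite{NW22}, only the prime factors of one minor then need to be examined.

\section{Proof of the moment theorem}\label{Sec2}

We write $A=A(n)$ and $\al=\al_n$, and take $n$ large throughout. For a row vector $x$ with entries in an abelian group, $|x|$ is the number of its nonzero entries. We often use the inequality
\begin{equation}\label{eq_count}
\sum_{j\le k}\binom nj Q^j\le\left(\frac{eQn}{k}\right)^k\qquad(0<k\le n,\ Q\ge1),
\end{equation}
in which $k$ need not be an integer. For fixed $Q$ and $k=o(n)$, the right side is $e^{o(n)}$.

\subsection{Reduction to eigenvectors of small support}

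By recording the images of the standard basis, we identify $\Hom(\cM(A),G)$ with $\{g\in G^n:gA=tg\}$. Define
$$
N_G(A,m):=\#\{g\in G^n: gA=tg,\ |g|\le m\}.
$$
The zero vector is counted, so $N_G(A,m)\ge1$. Let $\widehat G$ be the group of additive maps $G\to\mathbb Q/\mathbb Z$, made into a module by $\langle g,th\rangle=\langle tg,h\rangle$. For a subgroup $V\le G$, let $V^\perp\le\widehat G$ be its annihilator.

\begin{prop}\label{prop_arcs}
Suppose that $n\al\to\infty$, and put $m=\lceil n(n\al)^{-1/3}\rceil$. Then
$$
\Big|\bE(\#\Hom(\cM(A),G))-\sum_V1\Big|\le\sum_V\bE\left(N_{G/V}(A,m)N_{\widehat V}(A^T,m)-1\right)+o(1),
$$
where both sums run over the submodules $V$ of $G$.
\end{prop}

\begin{proof}
Write $\mathbf e(z)=\exp(2\pi\mathrm iz)$. Orthogonality of characters gives
\begin{equation}\label{eq_fourier}
\#\Hom(\cM(A),G)=\frac1{|G|^n}\sum_{g\in G^n}\sum_{h\in\widehat G^n}\mathbf e(\Phi(g,h)),\qquad
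\Phi(g,h):=\sum_{k,l}A_{kl}\langle g_k,h_l\rangle-\sum_l\langle tg_l,h_l\rangle.
\end{equation}
For each additive subgroup $V\le G$, let $\mathcal C_V$ be the set of pairs $(g,h)$ such that at most $m$ entries of $g$ lie outside $V$ and at most $m$ entries of $h$ lie outside $V^\perp$. Note that $m=o(n)$.

\emph{Pairs in no $\mathcal C_V$.} Call a value of $g$ or of $h$ \emph{popular} if it occurs more than $m/|G|$ times. Let $V$ be the subgroup generated by the popular values of $g$. If all popular values of $h$ belonged to $V^\perp$, then $(g,h)$ would lie in $\mathcal C_V$. Hence two popular values pair nontrivially, and $\langle g_k,h_l\rangle\ne0$ for at least $m^2/|G|^2$ pairs $(k,l)$.

Let $z=\langle g_k,h_l\rangle\neq0$, and let $A'_{kl}$ be an independent copy of $A_{kl}$. The difference $A_{kl}-A'_{kl}$ is a unit with probability at least $\al$, so
$$
|\bE\,\mathbf e(A_{kl}z)|^2=\bE\cos\big(2\pi(A_{kl}-A'_{kl})z\big)\le1-8\al/|G|^2.
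$$
These pairs therefore contribute at most $|G|^n\exp(-4\al m^2/|G|^4)$ to the expectation of \eqref{eq_fourier}. This is $o(1)$, because $\al m^2/n\to\infty$.

\emph{Pairs in two of the sets.} If $V\ne V'$, then $|V\cap V'|\,|(V+V')^\perp|\le|G|/p$. Thus $|\mathcal C_V\cap\mathcal C_{V'}|\le|G|^np^{-n}e^{o(n)}$. Up to an error $o(1)$, the expectation of \eqref{eq_fourier} is therefore the sum over all subgroups $V$ of $\bE(\Sigma_V)$, where
$$
\Sigma_V:=\frac{1}{|G|^n}\sum_{(g,h)\in\mathcal C_V}\mathbf e(\Phi(g,h)).
$$

\emph{The sums $\Sigma_V$.} Fix $A$. The set $\mathcal C_V$ is a union of $e^{o(n)}$ cosets of $V^n\times(V^\perp)^n$. For $v\in V^n$ and $w\in(V^\perp)^n$ we have
$$
\Phi(g+v,h+w)=\Phi(g,h)+\sum_k\langle v_k,(hA^T-th)_k\rangle+\sum_l\langle(gA-tg)_l-tv_l,w_l\rangle.
$$
The sum over $w$ vanishes unless $tv_l\equiv(gA-tg)_l\pmod V$ for every $l$.

If $tV\not\subseteq V$, each of these congruences has at most $|V|/p$ solutions $v_l\in V$. Hence $|\Sigma_V|\le p^{-n}e^{o(n)}$.

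If $V$ is a submodule, the congruences say that $gA=tg$ modulo $V$. The sum over $v$ then vanishes unless $hA^T=th$ modulo $V^\perp$. Since $\widehat G/V^\perp=\widehat V$, exactly $N_{G/V}(A,m)N_{\widehat V}(A^T,m)$ cosets survive. Each contributes a complex number of modulus $1$ to $\Sigma_V$, and the zero coset contributes $1$. The proposition follows.
\end{proof}

It remains to count eigenvectors of small support over finite fields.

\begin{prop}\label{prop_short}
Let $\theta\in\overline{\mathbb F}_p$, $K=\fp(\theta)$ and $M=K^r$, with $t$ acting as $\theta$. Let $A\in\M_n(\fp)$ be $\al$-balanced and let $m=o(n)$. Assume either that
\begin{enumerate}
\item[(a)] $n\al-\frac1d\log n\to\infty$ and $[K:\fp]\ge d$, or that
\item[(b)] $n\al\to\infty$, the entries of $A$ are i.i.d., and $\theta\ne0$.
\end{enumerate}
Then $\bE(N_M(A,m))\to1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_mom}, assuming Proposition \ref{prop_short}]
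Two vectors counted by $N_G(A,m)$ with the same image modulo a submodule $V$ differ by a vector counted by $N_V(A,2m)$. Hence
$$
N_G(A,m)\le N_{G/V}(A,m)N_V(A,2m).
$$
Also $N_G(A,m)^r\le N_{G^r}(A,rm)$.

Let $G\neq0$ have composition factors $K_1,\ldots,K_r$. Each $K_i$ has the form $\fp(\theta)$ and is isomorphic to its dual. By the two inequalities above and the AM--GM inequality, for every submodule $V$ there are $A_i\in\{A,A^T\}$ such that
$$
N_{G/V}(A,m)N_{\widehat V}(A^T,m)\le\prod_{i=1}^rN_{K_i}(A_i,2^rm)\le\frac1r\sum_{i=1}^rN_{K_i^r}(A_i,r2^rm).
$$
The right side depends only on $A$ modulo $p$, and its expectation tends to $1$ by Proposition \ref{prop_short}. By Proposition \ref{prop_arcs}, $\bE(\#\Hom(\cM(A),G))$ tends to the number of submodules of $G$. Since $\#\Hom(\cM(A),G)=\sum_V\#\Sur(\cM(A),V)$, the theorem follows by induction on $|G|$.
\end{proof}

\subsection{Two-point laws}\label{Sub22}

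From now on all matrices are over $\fp$. We borrow the reduction to extreme points from \cite{Lee25}. For $\al<\frac12$, every law on $\fp$ with all masses at most $1-\al$ is a convex combination of laws $(1-\al)\delta_b+\al\delta_{b+u}$ with $u\ne0$. Hence an $\al$-balanced matrix is a mixture of matrices
\begin{equation}\label{eq_model}
A=B+X,\qquad X_{kl}=u_{kl}\xi_{kl},
\end{equation}
where $B\in\M_n(\fp)$ and $u_{kl}\in\fp^*$ are deterministic and the $\xi_{kl}$ are independent Bernoulli$(\al)$ variables. All estimates below are uniform in $B$ and $(u_{kl})$.

\begin{lem}\label{lem_col}
Let $\al\le\frac14$, let $M$ be an $\fp$-vector space, and let $x\in M^n$ with $|x|=s\ge1$. For every $l$ and every $z\in M$,
\begin{equation}\label{eq_col1}
\bP((xX)_l=z)\le\exp\left(-\tfrac18\min(s\al,1)\right).
\end{equation}
If $s\al\le\frac12$, then also
\begin{equation}\label{eq_col2}
\bP((xX)_l=z)\le\exp(-s\al(1-s\al)),
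\end{equation}
and for every $y\in M^n$,
\begin{equation}\label{eq_col3}
\bP(xX=y)\le(2s\al)^{|y|}\exp(-ns\al(1-s\al)).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $s\al\le\frac12$, and consider the $s$ variables $\xi_{kl}$ with $x_k\neq0$. If $z\ne0$, the event requires one of them to equal $1$, so its probability is at most $s\al$. If $z=0$, the event fails when exactly one of them equals $1$, so its probability is at most $q:=1-s\al(1-s\al)$. Since $s\al\le q$ and $q\ge\frac12$, we get \eqref{eq_col2}. Multiplying over the independent columns gives \eqref{eq_col3}.

For \eqref{eq_col1}, condition on all but $s'=\min(s,\lfloor1/(2\al)\rfloor)$ of these variables and apply \eqref{eq_col2}. Note that $\min(s\al,\frac14)\le s'\al\le\frac12$.
\end{proof}

\begin{lem}\label{lem_mid}
Fix $a,c,\kappa>0$ and $C\ge e$. If $n\al\ge c\log n$ and $m=o(n)$, then
$$
\sum_{n(\log n)^{-a}<s\le m}(Cn/s)^s\exp(-\kappa n\min(s\al,1))=o(1).
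$$
\end{lem}

\begin{proof}
A term with $s\al\le1$ is at most $(C(\log n)^an^{-c\kappa})^s$. Every other term is at most $e^{o(n)-\kappa n}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_short}}

For $A$ as in \eqref{eq_model} and $x\in M^n$, put $y(x):=\theta x-xB$. The equation $xA=\theta x$ becomes $xX=y(x)$. By \eqref{eq_col3}, we need to know how often $x$ and $y(x)$ both have small support. The next lemma bounds this for every $B$. Its last step is the standard coding-theory device of using several disjoint information sets.

\begin{lem}\label{lem_matroid}
Suppose that $[K:\fp]\ge d$, and put $C=ed|M|$. For $1\le s\le n$ and $0\le w\le n$,
$$
\#\{x\in M^n:|x|=s,\ |y(x)|=w\}\le d\,(Cn/s)^{(s+(d-1)w)/d}.
$$
\end{lem}

\begin{proof}
For $S,W\subseteq\{1,\ldots,n\}$, let $\Gamma_{S,W}$ be the space of $x\in K^n$ such that $x$ is supported in $S$ and $y(x)$ is supported in $W$. If such an $x$ also vanishes on $S\cap W$, then it lies in the left $\theta$-eigenspace of the principal submatrix of $B$ indexed by $S\setminus W$. The characteristic polynomial of this submatrix has coefficients in $\fp$, so $\theta$ is a root of multiplicity at most $|S\setminus W|/d$. Therefore
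\begin{equation}\label{eq_dim}
\dim_K\Gamma_{S,W}\le|S\cap W|+\frac{|S\setminus W|}{d}\le\frac{|S|+(d-1)|W|}{d}.
\end{equation}

Edmonds' theorem \cite{Edm65} states that a matroid on $E$ with rank function $\rho$ has $d$ disjoint bases if and only if $|E\setminus F|\ge d(\rho(E)-\rho(F))$ for all $F\subseteq E$. Let $E$ be the multiset of linear forms on $K^n$ containing one copy of each $x\mapsto x_l$ and $d-1$ copies of each $x\mapsto y(x)_l$. Its rank is $n$.

Given $F\subseteq E$, let $S$ be the set of $l$ with $x_l\notin F$, and let $W$ be the set of $l$ such that $F$ contains no copy of $y(x)_l$. The common kernel of $F$ is $\Gamma_{S,W}$, so $n-\rho(F)=\dim\Gamma_{S,W}$. Moreover $|E\setminus F|\ge|S|+(d-1)|W|$. By \eqref{eq_dim}, $E$ contains $d$ disjoint bases.

Each basis defines a bijection $M^n\to M^n$. If $|x|=s$ and $|y(x)|=w$, then exactly $s+(d-1)w$ members of $E$ are nonzero at $x$. So one of the $d$ bijections sends $x$ to a vector with at most $k=(s+(d-1)w)/d$ nonzero entries. Now apply \eqref{eq_count}, using $s/d\le k\le n$.
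\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_short}]
(a) We may decrease $\al$ so that $n\al\le2\log n$, and we may assume that $A$ has the form \eqref{eq_model}. By \eqref{eq_count}, \eqref{eq_col1} and Lemma \ref{lem_mid}, the vectors with $n(\log n)^{-3d}<|x|\le m$ contribute $o(1)$ to $\bE(N_M(A,m))$.

Now let $1\le s\le n(\log n)^{-3d}$. Then $s\al\le\frac12$ and $ns\al^2\le1$. By \eqref{eq_col3} and Lemma \ref{lem_matroid}, the vectors with $|x|=s$ contribute at most
$$
d\,(Cn/s)^{s/d}e^{(1-n\al)s}\sum_{w\ge0}\left(2s\al\,(Cn/s)^{1-1/d}\right)^w.
$$
The ratio of the geometric series is at most $2Cn\al(s/n)^{1/d}\le4C(\log n)^{-2}\le\frac12$. So the total over these $s$ is at most
$$
2d\sum_{s\ge1}\left(eCn^{1/d}e^{-n\al}\right)^s=o(1).
$$

(b) Let $b$ be a most likely value of an entry. We may increase $\al$ to $\bP(A_{11}\ne b)$. For those $n$ with $n\al\ge2\log n$, part (a) applies with $d=1$. For the other $n$, the matrix $A$ is a mixture of matrices \eqref{eq_model} in which every entry of $B$ equals $b$.

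In that case $y(x)_l=\theta x_l-b\sum_kx_k$. Since $\theta\ne0$, a vector with $|x|=s\le m$ has either $|y(x)|=s$ or $|y(x)|\ge n-s\ge s$. By \eqref{eq_count} and \eqref{eq_col3}, the vectors with $1\le s\le1/(2\al)$ contribute at most
$$
\sum_{s\ge1}\left(2e|M|\,n\al\,e^{-n\al/2}\right)^s=o(1).
$$
By \eqref{eq_col1}, those with $1/(2\al)<s\le m$ contribute at most $e^{o(n)-n/16}$.
\end{proof}

\section{Proof of Theorem \ref{thm_global}}\label{Sec3}

The \emph{degree} of $\theta\in\overline{\mathbb F}_p$ is $[\fp(\theta):\fp]$. Theorem \ref{thm_global} reduces to the following estimate.

\begin{thm}\label{thm_tail}
Let $A\in\M_n(\fp)$ be $\al$-balanced, where $n\al-\log n\to\infty$. For every sufficiently large fixed $D$,
$$
\bP\big(\dim\ker(A-\theta)\ge2\text{ for some $\theta$ of degree at least }D\big)\le C_p\,p^{-D}+o(1),
$$
where $C_p$ depends only on $p$.
\end{thm}

Indeed, $T(A)=\bigoplus_\phi\cM(A)_\phi^-$. By Theorem \ref{thm_local} with $d=1$, the part with $\deg\phi<D$ converges in distribution to the corresponding part of $T_\infty$. By Theorem \ref{thm_tail}, the remaining part vanishes with probability $1-O(p^{-D})-o(1)$. Letting $D\to\infty$ proves the convergence of $T(A)$. Uniform matrices satisfy the hypothesis, so $\bP(T_\infty=0)$ equals \eqref{eq_cyc}.

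To prove Theorem \ref{thm_tail}, we may assume that $\log n\le n\al\le2\log n$ and that $A$ has the form \eqref{eq_model}. We keep $m=\lceil n(n\al)^{-1/3}\rceil$, so that $m=o(n)$ and $m\al\to\infty$. We also set
$$
\zeta=\exp(2\pi\mathrm i/p),\qquad k_0=\lfloor\tfrac34\log_pn\rfloor,\qquad J=\lceil600\log p\rceil.
$$

\subsection{Flat vectors in invariant subspaces}

Fix a set $\mathcal U\subseteq(\fp^*)^n$ of size at most $n+1$ that contains the columns of $(u_{kl})$. We call $y\in\fp^n$ \emph{flat} if
$$
\sigma_u(y):=\sum_{k=1}^n\left(1-\mathrm{Re}\,\zeta^{u_ky_k}\right)\ge0.9n\qquad\text{for every }u\in\mathcal U.
$$
For a uniform $y$, the summands are independent, lie in $[0,2]$ and have mean $1$. By Hoeffding's inequality, the proportion of non-flat vectors is at most $(n+1)e^{-n/200}\le e^{-n/300}$.

Let $b$ be a random column with entries $b_k=\beta_k+u_k\xi_k$, where $\beta$ is fixed, $u\in\mathcal U$, and the $\xi_k$ are independent Bernoulli$(\al)$ variables. For $|z|=1$ we have $|1-\al+\al z|\le\exp(-\al(1-\al)(1-\mathrm{Re}\,z))$. Hence, for every set $Z$ of at most $2m$ indices,
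\begin{equation}\label{eq_flat}
\left|\bE\left(\zeta^{yb}\,\middle|\,(\xi_k)_{k\in Z}\right)\right|\le
\begin{cases}
n^{-0.8}&\text{if $y$ is flat},\\
e^{-4m\al/p^2}&\text{if $y$ has more than $m$ nonzero entries outside $Z$}.
\end{cases}
\end{equation}

A space $U\subseteq\fp^n$ of row vectors is \emph{invariant} if $UA\subseteq U$. It is \emph{minimal} if it is nonzero, invariant, and has no proper nonzero invariant subspace. The \emph{support} of $U$ is the union of the supports of its vectors. A uniform vector of $U$ is nonzero at each index of the support with probability $1-1/p\ge\frac12$.

\begin{prop}\label{prop_flat}
With probability $1-o(1)$, uniformly in $\mathcal U$, every minimal invariant subspace $U$ contains a subspace of dimension at least $\min(\dim U,k_0)-J$ whose nonzero vectors are all flat.
\end{prop}

Consider a tuple $(y_1,\ldots,y_k)$ of vectors with $k\le k_0$. We say that it is
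\begin{itemize}
\item a \emph{chain} if $y_{i+1}=y_iA$ for all $i<k$;
\item \emph{$Z$-spread} if every nontrivial linear combination has more than $m$ nonzero entries outside $Z$;
\item \emph{tame} if the non-flat vectors in its span generate a space of dimension less than $J$.
\end{itemize}
A $Z$-spread tuple is $\emptyset$-spread and linearly independent.

Suppose that a fixed tuple is $Z$-spread and tame, with $|Z|\le2m$. Apply Fourier inversion on $\fp^k$ to each column of $A$ and use \eqref{eq_flat}. For all $z_1,\ldots,z_k\in\fp^n$, this gives
\begin{equation}\label{eq_chain}
\begin{split}
\bP(y_iA=z_i\text{ for all }i\mid\text{the rows of $A$ in }Z)
&\le p^{-kn}\left(1+p^Je^{-4m\al/p^2}+p^{k_0}n^{-0.8}\right)^n\\
&=p^{-kn}e^{o(n)}.
\end{split}
\end{equation}

\begin{lem}\label{lem_events}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item Every nonzero invariant subspace has support of size greater than $2m$.
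\item If $m<|y|\le2m$, then $|yA|>3m$.
\item Every $\emptyset$-spread chain of length at most $k_0$ is tame.
\item Let $y_0$ have support $Z$ with $|Z|\le2m$, and suppose that $y_1=y_0A$ has more than $m$ nonzero entries outside $Z$. Then the chain $(y_1,\ldots,y_{k_0})$ is $Z$-spread.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U$ be invariant with support $S$ of size $s\ge1$. Suppose first that $s\le n(\log n)^{-3}$, and put $j=\lceil\log_ps\rceil+1$. Then $j$ independent uniform vectors of $U$ all vanish at some index of $S$ with probability at most $sp^{-j}<1$. So there is an $x\in(\fp^j)^n$ with support exactly $S$ such that $xA$ vanishes outside $S$.

For a given $s$, there are at most $\binom nsp^{js}\le(ep^2n)^s$ candidates for $x$. By \eqref{eq_col2}, each has this property with probability at most
$$
\exp(-(n-s)s\al(1-s\al))\le e^{(1-n\al)s}.
$$
The total is at most $\sum_{s\ge1}(e^2p^2ne^{-n\al})^s=o(1)$.

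If $n(\log n)^{-3}<s\le2m$, choose $y\in U$ with $|y|\ge s/2$. There are at most $(epn/s)^s$ candidates for $(S,y)$. By \eqref{eq_col1}, the vector $yA$ vanishes outside $S$ with probability at most $\exp(-\frac n{32}\min(s\al,1))$. Lemma \ref{lem_mid} now applies.

(2) There are $e^{o(n)}$ pairs $(y,z)$ with $m<|y|\le2m$ and $|z|\le3m$. For each of them, $\bP(yA=z)\le e^{-n/8}$ by \eqref{eq_col1}.

(3) Take a shortest counterexample $(y_1,\ldots,y_k)$. Then $k\ge J\ge2$, and $(y_1,\ldots,y_{k-1})$ is $\emptyset$-spread and tame. Moreover, some $J$ linearly independent coefficient vectors in $\fp^k$ give non-flat combinations of $y_1,\ldots,y_k$.

For a uniformly random tuple, $J$ such prescribed combinations are independent and uniform. So there are at most $p^{kJ}p^{kn}e^{-Jn/300}$ candidate tuples. By \eqref{eq_chain}, each is a chain with probability at most $p^{-(k-1)n}e^{o(n)}$. Since $e^{-J/300}\le p^{-2}$, the sum over $k\le k_0$ is at most $p^{-n}e^{o(n)}$.

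(4) Suppose that (3) holds and that (4) fails for $y_0$. Let $k\ge2$ be the first length at which the chain is not $Z$-spread. Then $(y_1,\ldots,y_{k-1})$ is $Z$-spread, and it is tame by (3). Also $y_k$ agrees with a combination of $y_1,\ldots,y_{k-1}$ at all but at most $3m$ indices.

Fix $y_0$, for which there are $e^{o(n)}$ choices, and condition on the rows of $A$ in $Z$. These rows determine $y_1$. There are at most $p^{(k-2)n}e^{o(n)}$ candidates for $(y_2,\ldots,y_k)$. By \eqref{eq_chain}, each completes the chain with conditional probability at most $p^{-(k-1)n}e^{o(n)}$. The total is again at most $p^{-n}e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flat}]
Assume the conclusions of Lemma \ref{lem_events}, and let $U$ be a minimal invariant subspace. We claim that $U$ contains an $\emptyset$-spread chain of length $\min(\dim U,k_0)$. There are three cases.

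If every nonzero $y\in U$ has $|y|>m$, start the chain at any nonzero vector of $U$. By minimality its first $\dim U$ terms are linearly independent, and the claim follows.

If some $y_0\in U$ has $m<|y_0|\le2m$, then (2) shows that (4) applies to $y_0$. This gives the claim.

In the remaining case, $L=\{y\in U:|y|\le m\}$ is nonzero, and no vector of $U$ has $m<|y|\le2m$. So $L$ is a subspace, and averaging over $L$ shows that its support has size at most $2m$. By (1), $L$ is not invariant. Hence some $y_0\in L$ has $|y_0A|>2m$, and (4) applies to $y_0$. This proves the claim.

By (3), the chain is tame. Inside its span, any complement of the space generated by the non-flat vectors has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm_tail}}

Let $D\ge J+3$. We first translate Proposition \ref{prop_flat} into two facts about eigenvectors. Let $\theta$ have degree $d\ge D$, put $K=\fp(\theta)$, and let $v\in K^n$ be nonzero with $vA=\theta v$. Define
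$$
U_v:=\{(\lambda(v_1),\ldots,\lambda(v_n)):\lambda\colon K\to\fp\text{ is $\fp$-linear}\}.
$$
This is a nonzero homomorphic image of the simple module dual to $K$. So $U_v$ is a minimal invariant subspace of dimension $d$.

When the conclusion of Proposition \ref{prop_flat} holds, $U_v$ contains a subspace $U'$ of dimension $j\ge\min(d,k_0)-J\ge3$ whose nonzero vectors are flat. The average of $\sigma_u$ over $U'$ equals the size of the support of $U'$. Hence
\begin{equation}\label{eq_supp}
|v|\ge0.9(1-p^{-3})n\ge\tfrac34n.
\end{equation}
Next, let $b$ be a column as in \eqref{eq_flat}, independent of $A$. If $vb=0$, then $yb=0$ for every $y\in U'$. Fourier inversion on $U'$ gives
\begin{equation}\label{eq_anti}
\bP(vb=0\mid A)\le p^{-j}+n^{-0.8}=O_p\left(p^{-d}+n^{-3/4}\right).
\end{equation}

For $1\le i\le n$, let $A^{(i)}$ be $A$ with its $i$-th row and column deleted. Let $b^{(i)}$ and $c^{(i)}$ be the deleted column and row, without the diagonal entry. Let $\mathcal F_i$ be the event that $A^{(i)}$ has an eigenvalue $\theta$ of degree at least $D$ such that
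$$
v'b^{(i)}=0\quad\text{and}\quad c^{(i)}w'=0
$$
for all left $\theta$-eigenvectors $v'$ and all right $\theta$-eigenvectors $w'$ of $A^{(i)}$.

Suppose that the conclusion of Proposition \ref{prop_flat} holds for $A$ and for $A^T$, and that $\dim\ker(A-\theta)\ge2$ for some $\theta$ of degree at least $D$. Choose a left eigenvector $v$ and a right eigenvector $w$ over $\fp(\theta)$. By \eqref{eq_supp}, at least $n/2$ indices $i$ satisfy $v_iw_i\ne0$. We claim that $\mathcal F_i$ occurs for each of them.

Since the eigenspace has dimension at least $2$, some eigenvector vanishes at $i$. So $\theta$ is an eigenvalue of $A^{(i)}$. Let $v'$ be any left $\theta$-eigenvector of $A^{(i)}$, extended by zero at $i$. Then $v'(A-\theta)$ vanishes outside $i$, and its $i$-th entry is $v'b^{(i)}$. Multiplying on the right by $w$ gives $(v'b^{(i)})w_i=0$, so $v'b^{(i)}=0$. The argument for right eigenvectors is the same, with $v$ in place of $w$. This proves the claim.

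By Markov's inequality, the probability in Theorem \ref{thm_tail} is therefore at most
$$
2\max_i\bP(\mathcal F_i)+o(1).
$$

It remains to bound $\bP(\mathcal F_i)$. The matrix $A^{(i)}$ satisfies our standing assumptions with $n-1$ in place of $n$. Apply Proposition \ref{prop_flat} to $A^{(i)}$, including $(u_{ki})_{k\ne i}$ in $\mathcal U$. Apply it also to the transpose of $A^{(i)}$, including $(u_{il})_{l\ne i}$ in $\mathcal U$. Both conclusions hold with probability $1-o(1)$, uniformly in $i$. Condition on such an $A^{(i)}$.

The vectors $b^{(i)}$ and $c^{(i)}$ are independent of each other and of $A^{(i)}$. For each eigenvalue $\theta$ of degree $d\ge D$, fix one left and one right eigenvector over $\fp(\theta)$. By \eqref{eq_anti}, this eigenvalue causes $\mathcal F_i$ with probability $O_p(p^{-2d}+n^{-3/2})$. There are at most $p^d$ eigenvalues of degree $d$, and fewer than $n$ eigenvalues altogether. Hence
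$$
\bP(\mathcal F_i)\le O_p\Big(\sum_{d\ge D}p^{-d}+n^{-1/2}\Big)+o(1)=O_p(p^{-D})+o(1).
$$
This proves Theorem \ref{thm_tail}, and with it Theorem \ref{thm_global}. \qed

\end{document}
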